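\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dn}{\!\downarrow\!}
\newcommand{\we}{\mathrm{we}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
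\DeclareMathOperator{\hocolim}{hocolim}

\title{On the classification of diagrams in arbitrary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A classification theorem for diagrams compares two kinds of data: the strictly commutative diagrams of shape $I$ in a category $\W$, and the maps from the classifying space of $I$ to that of $\W$. The first kind is rigid and the second is flexible, so in general they differ. In this paper we determine exactly when they agree for every $I$. Call two functors {\bf homotopic} if a finite zigzag of natural transformations joins them. The answer is the following condition.

\begin{Def}\label{def descent}
A category $\W$ has {\bf descent} if, for every functor $u\colon I\to J$ of small categories whose over categories $u\dn j$ are all contractible, every functor $F\colon I\to\W$ is homotopic to $Gu$ for some $G\colon J\to\W$.
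\end{Def}

The classical example is the classification of fibrations by Stasheff~\cite{Sta} and May~\cite{May}, recast in terms of diagrams by Dwyer and Kan~\cite{DK}. Blomgren and Chach\'olski~\cite{BC} refined it as follows. Let $X$ be an object of a complete and cocomplete model category with functorial factorizations. Let $X_{\we}$ be the category of objects weakly equivalent to $X$ and weak equivalences between them. They show that the large category $\Fun(I,X_{\we})$ has a well defined homotopy type, carried by a small subcategory called a {\bf core} (see~\ref{pt size}), and that this homotopy type is $\map(NI,B\we(X,X))$. This is their Theorem B, from which they derive the homotopy type of the moduli of fibrations. We replace the model category by a necessary and sufficient condition.

\begin{thmA}
For a category $\W$ with a core $V$, the following are equivalent.
\begin{enumerate}
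\item $\W$ has descent.
\item For every small $I$, the comparison $\pi_0\Fun(I,\W)\to[NI,NV]$ is bijective.
\item For every small $I$, the category $\Fun(I,\W)$ has a core, and the comparison map from the nerve of this core to $\map(NI,NV)$ is a weak equivalence.
\end{enumerate}
\end{thmA}

Descent is a bare existence statement: $G$ need not be unique or functorial, and the zigzag may have any length. For $X_{\we}$ it is a weak form of the cofinality statement~\cite[15.1]{BC}. Since the core of $X_{\we}$ is $B\we(X,X)$ \cite[14.1]{BC}, Theorem~A contains Theorem B of~\cite{BC}. The implication (2)$\Rightarrow$(3) says that, in any such category, a classification of components for all shapes forces the classification of the whole moduli space. The consequence for fibrations is drawn in~\ref{cor fib}.

Theorem A comes from a statement about diagrams whose arrows need not be weak equivalences. Let $\C$ be a relative category, or more generally a marked simplicial set (see~\ref{pt marked}). Write $L\C$ for its $\infty$-categorical localization and $\Ho(\C)$ for the homotopy category of $L\C$. For each category $I$ there is a comparison functor
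\[\varphi_I\colon L(\C^I)\to(L\C)^I\]
from strict diagrams to homotopy coherent ones. Fix an uncountable regular cardinal $\kappa$. If $\kappa$ is the size of a universe, the next two theorems concern large categories $\C$ and all small shapes.

\begin{thmB}
If $\C$ is saturated, the following are equivalent.
\begin{enumerate}
\item For every Dwyer--Kan equivalence $u\colon I\to J$ of $\kappa$-small relative categories and every relative functor $F\colon I\to\C$, there is a relative functor $G\colon J\to\C$ with $Gu\cong F$ in $\Ho(\C^I)$.
\item For every $\kappa$-small category $I$, $\varphi_I$ is bijective on isomorphism classes.
\item For every $\kappa$-small category $I$, $\varphi_I$ is an equivalence of $\infty$-categories.
\end{enumerate}
\end{thmB}

Statement (3) is known for combinatorial model categories~\cite[1.3.4.25]{HA}. The most general earlier result that we know is Cisinski's~\cite[7.9.8]{Ci19}. It gives (3) for homotopy cocomplete $\infty$-categories with weak equivalences and cofibrations, and for their duals. Lenz~\cite{Le} compared the homotopy categories of strict and coherent diagrams for cofibration categories, and observed that they differ for general relative categories. All these positive results rest on a class of cofibrations or fibrations. We show that it is enough to have homotopy Kan extensions on the level of ordinary homotopy categories.

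\begin{thmC}
Let $\C$ be any relative category or marked simplicial set, and put $\D(I)=\Ho(\C^I)$. Assume that on $\kappa$-small categories:
\begin{enumerate}
\item[(D1)] a morphism in $\D(I)$ is invertible if its values at all objects of $I$ are;
\item[(D2)] for each $u\colon I\to J$, the restriction $u^*\colon\D(J)\to\D(I)$ has a left adjoint $u_!$, written $\colim_I$ when $J=[0]$;
\item[(D3)] the canonical maps $\colim_{u\downarrow j}F\to(u_!F)_j$ are invertible.
\end{enumerate}
Then $\varphi_I$ is an equivalence for every $\kappa$-small $I$. The dual statement, with right adjoints, also holds.
\end{thmC}

These are the axioms of a one-sided derivator, with the coproduct axiom left out. Thus a derivator that comes from a relative category is always the derivator of its localization, and in particular it is strong (see~\ref{cor strong}). Homotopy cocomplete cofibration categories satisfy the axioms~\cite{Ci10,RB}, so Theorem C contains Cisinski's theorem for ordinary categories. It also applies to the derivators constructed in~\cite{RG}, and to relative categories that admit neither a cofibration nor a fibration structure (see~\ref{ex nofractions}).

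Our last result shows that the use of large categories in~\cite{BC} is unavoidable.

\begin{thmD}
Let $\W$ be a category with descent and with a core $V$. If $\pi_n(NV,w)\neq0$ for some $n\geq2$, then every group embeds in the automorphism group of some object in the component of $w$. A small category has descent if and only if it is homotopy equivalent to a groupoid.
\end{thmD}

Several ingredients have earlier sources. Resolving a shape by its simplex category is a standard device, used in~\cite{BC,Ci19,RB}. Proposition~\ref{prop whitehead} is a variant of Arlin's Whitehead theorem~\cite{Ar}. For derivators defined on all small categories, Proposition~\ref{prop derivator} can be deduced from Cisinski's universal properties~\cite{Ci08a}, \cite[Section 3]{Ci08b}. We prove it directly because we assume fewer axioms and bound the size of the shapes. Condition (1) of Theorem B is a kind of fibrancy, to be compared with the strict fibrancy results of Meier and Ozornova~\cite{MO} and Meier~\cite{Me}. We do not treat the case of finite shapes, $\kappa=\omega$.

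\section{Notation and standard constructions}

\begin{point}\label{pt size}
In Theorems A and D we follow the conventions of~\cite{BC}: we work in ZFC, a category may be a proper class, and it is small if it is a set. A functor of small categories is a weak equivalence if its nerve is one. A {\bf core} of $\W$ is a small subcategory $V$ such that every small subcategory containing $V$ lies in a small subcategory $V'$ for which $V\subset V'$ is a weak equivalence. We use three facts from~\cite[5.3, 5.4]{BC}. Every small subcategory lies in a core containing $V$. A small subcategory containing $V$ is a core if and only if the inclusion of $V$ is a weak equivalence. Finally, $\pi_0V=\pi_0\W$.

The symbol $\map$ denotes derived mapping spaces. A small subcategory of $\Fun(I,\W)$ lies in $\Fun(I,V')$ for some core $V'\supset V$. The {\bf comparison map} of Theorem A is induced by
\[N\Fun(I,V')\to\map(NI,NV')\xleftarrow{\ \simeq\ }\map(NI,NV).\]

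In Parts I and II the categories and marked simplicial sets in which diagrams take values are sets, of any size. A category or simplicial set is {\bf $\kappa$-small} if it has fewer than $\kappa$ morphisms or simplices. We often identify a category with its nerve.
\end{point}

\begin{point}\label{pt marked}
A {\bf marked simplicial set} is a simplicial set with a chosen set of edges that contains the degenerate ones. These edges are called weak equivalences, and a map preserving them is {\bf relative}. A {\bf relative category} is a category with a marking of its nerve. By an $\infty$-category we mean a quasi-category, and $h\X$ is the homotopy category of $\X$.

The localization $\gamma\colon\C\to L\C$ is a map to an $\infty$-category with the following property. For every $\infty$-category $\X$, restriction is an equivalence from $\X^{L\C}$ onto the full subcategory of $\X^{\C}$ on the maps that invert weak equivalences. We construct it by gluing the nerve of the free isomorphism along each weak equivalence and then filling all inner horns $\omega$ times. This construction is functorial and adds no vertices. It preserves injections, filtered colimits and $\kappa$-smallness. The category $\Ho(\C)=hL\C$ is obtained from $h\C$ by inverting the weak equivalences. We call $\C$ {\bf saturated} if every edge that becomes invertible in $\Ho(\C)$ is a weak equivalence.

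A {\bf Dwyer--Kan equivalence} is a relative map that induces an equivalence of localizations. An example is $\gamma$, when $L\C$ is marked by its isomorphisms. These maps are the weak equivalences of a model structure whose cofibrations are the injections, and they are stable under products~\cite[3.1.3.7, 3.1.4.2]{HTT}.
\end{point}

\begin{point}\label{pt diagrams}
For a category $I$, we write $\C^I$ for the simplicial set of all maps $NI\to\C$, marked by the objectwise weak equivalences. Any marking of $I$ is ignored here. We choose $\varphi_I$ to be a strict extension of $\C^I\to(L\C)^I$. The functors $h\varphi_I$ commute with restriction in $I$. If $\C$ is saturated, an edge of $\C^I$ is a weak equivalence exactly when its image in $(L\C)^I$ is invertible. Hence $\C^I$ is saturated too.
\end{point}

\begin{point}\label{pt simplex}
Let $\Delta\dn X$ be the category of simplices of a simplicial set $X$, and $\epsilon\colon\Delta\dn X\to X$ the last vertex map. By a theorem of Joyal, $\epsilon$ is a Dwyer--Kan equivalence if we mark the morphisms of $\Delta\dn X$ that preserve the last vertex and only the degenerate edges of $X$ (see~\cite{Ste} or~\cite[7.3.15]{Ci19}). Every edge of $X$ is in the image of $\epsilon$. So, for any marking of $X$, the map $\epsilon$ is a Dwyer--Kan equivalence when $\Delta\dn X$ is marked by the preimages of the weak equivalences.
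\end{point}

\begin{point}
Unless stated otherwise, Grothendieck constructions are covariant, so that they are opfibrations over the indexing category. The {\bf mapping cylinder} of a functor is its Grothendieck construction over $[1]$.
\end{point}

\bigskip\noindent
{\bf Part I. Strict and coherent diagrams.}
This part proves Theorem B. We first turn a coherent diagram into an extension problem for relative categories. Solving such problems gives information about homotopy categories of diagrams, and a Whitehead theorem upgrades it to an equivalence of $\infty$-categories.

\section{Resolutions}

\begin{prop}\label{prop resolution}
Let $U$ be a category, $X$ a marked simplicial set, and $f\colon U\to X$ a map of simplicial sets. There are a relative category $R(f)$ containing $U$ and a Dwyer--Kan equivalence $\rho\colon R(f)\to X$ with $\rho|_U=f$. They are functorial in $(U,X,f)$, and $R(f)$ is $\kappa$-small if $U$ and $X$ are.
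\end{prop}

\begin{proof}
Let $R(f)$ be the Grothendieck construction of the diagram
\[U\xleftarrow{\ \epsilon\ }\Delta\dn U\xrightarrow{\ f_*\ }\Delta\dn X.\]
It is the union of the mapping cylinder $M_1$ of $\epsilon$ and the mapping cylinder $M_2$ of $f_*$, which meet in $\Delta\dn U$. No morphism leaves $U$ or $\Delta\dn X$. Therefore the nerve of $R(f)$ is the push-out of the nerves of $M_1$ and $M_2$ along that of $\Delta\dn U$. The maps
\[M_1\to U\xrightarrow{f}X\qquad\text{and}\qquad M_2\to\Delta\dn X\xrightarrow{\epsilon}X\]
agree on $\Delta\dn U$, and so define $\rho$. Mark $R(f)$ and all its subcategories by the morphisms that $\rho$ sends to weak equivalences.

Each of the projections $M_1\to U$ and $M_2\to\Delta\dn X$ is a retraction. Its composite with the inclusion is joined to the identity by a natural transformation whose components $\rho$ sends to degenerate edges. Thus both projections are Dwyer--Kan equivalences. By~\ref{pt simplex}, so are $\Delta\dn U\to M_1$ and $\rho|_{M_2}$. The first of these is injective, so its push-out $M_2\to R(f)$ is a Dwyer--Kan equivalence. Hence so is $\rho$. The remaining assertions are clear from the construction.
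\end{proof}

\section{Detecting equivalences}
Call a functor $p$ of ordinary categories {\bf iso-surjective} if it is essentially surjective and, for all objects $x$ and $x'$, every isomorphism $px\to px'$ is the image of an isomorphism $x\to x'$. Note that if $a$ is essentially surjective and $pa$ is iso-surjective, then $p$ is iso-surjective.

\begin{prop}\label{prop whitehead}
Let $p\colon\X\to\Y$ be a functor of $\infty$-categories. If $h(\X^K)\to h(\Y^K)$ is iso-surjective for every countable category $K$, then $p$ is an equivalence.
\end{prop}

A bijection on isomorphism classes would not be enough here; see~\cite{AC}.

\begin{proof}
We may assume that $p$ is a categorical fibration. If $x$ is an edge with $px$ invertible, then $px$ is isomorphic in $h(\Y^{[1]})$ to the image of an identity. So $x$ is isomorphic to an identity and is invertible. Thus $p$ is conservative.

Let $A$ be a finite simplicial set. By~\ref{pt simplex}, $h(\X^A)$ is equivalent to the full subcategory of $h(\X^{\Delta\downarrow A})$ on the functors that invert the morphisms preserving the last vertex. The same holds for $\Y$. Since $p$ is conservative, $h(\X^A)\to h(\Y^A)$ is iso-surjective.

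Write $\partial$ for $\partial\Delta^n$, and consider $x\colon\partial\to\X$ and $y\colon\Delta^n\to\Y$ with $px=y|_\partial$. Choose $x'\colon\Delta^n\to\X$ and an isomorphism $\beta\colon px'\to y$. Choose an isomorphism $\alpha\colon x'|_\partial\to x$ with $p\alpha=\beta|_\partial$ in $h(\Y^\partial)$. As $\Y^{\Delta^n}\to\Y^\partial$ is an inner fibration, we can represent $\alpha$ and $\beta$ by edges for which this equality is strict. The pair $(\alpha,\beta)$ is then an isomorphism from the image of $x'$ to $(x,y)$ in the target of the categorical fibration
\[\X^{\Delta^n}\to\X^\partial\times_{\Y^\partial}\Y^{\Delta^n}.\]
Lifting it shows that $(x,y)$ is in the image. Hence $p$ is a trivial fibration.
\end{proof}

\section{Theorem B}

\begin{prop}\label{prop isosurj}
Let $\C$ be saturated and satisfy condition\/ {\rm(1)} of Theorem B. Then $h\varphi_I$ is iso-surjective for every $\kappa$-small category $I$.
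\end{prop}

\begin{lemma}\label{lem relative}
Let $\C$ be as in~\ref{prop isosurj} and let $U\subset U'$ be $\kappa$-small categories. Suppose $f\colon U\to\C$ and $v\colon U'\to L\C$ satisfy $v|_U=\gamma f$. Then there are $g\colon U'\to\C$ and isomorphisms
\[\theta\colon g|_U\to f\ \text{ in }\Ho(\C^U),\qquad \eta\colon\gamma g\to v\ \text{ in }h\big((L\C)^{U'}\big)\]
such that $\eta|_U=h\varphi_U(\theta)$.
\end{lemma}

\begin{proof}
By~\ref{pt marked} there is a $\kappa$-small marked simplicial subset $\C'\subset\C$ such that $f$ lands in $\C'$ and $v$ lands in $L\C'$. Mark $L\C'$ by its isomorphisms, and form $R(f)$ and $R(v)$ for these targets. The induced functor $u\colon R(f)\to R(v)$ covers $\C'\to L\C'$, so it is a Dwyer--Kan equivalence by~\ref{prop resolution}. Consider the relative maps
\[F\colon R(f)\xrightarrow{\rho}\C'\subset\C,\qquad H\colon R(v)\xrightarrow{\rho}L\C'\subset L\C.\]
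They satisfy $Hu=\gamma F$, $F|_U=f$ and $H|_{U'}=v$.

By assumption there are a relative functor $G\colon R(v)\to\C$ and an isomorphism $\Theta\colon Gu\to F$ in $\Ho(\C^{R(f)})$. Its image under $h\varphi_{R(f)}$ is an isomorphism $\gamma Gu\to Hu$. Both $\gamma G$ and $H$ invert weak equivalences, and restriction along $u$ is fully faithful on such maps. So this image is the restriction of an isomorphism $E\colon\gamma G\to H$. Put $g=G|_{U'}$, $\theta=\Theta|_U$ and $\eta=E|_{U'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop isosurj}]
Essential surjectivity is the case $U=\emptyset$, $U'=I$ of~\ref{lem relative}. Let $f_0,f_1\colon I\to\C$, and let $\alpha\colon\gamma f_0\to\gamma f_1$ be an isomorphism, represented by $v\colon I\times[1]\to L\C$. Apply~\ref{lem relative} to $I\times\{0,1\}\subset I\times[1]$. We obtain an edge $g\colon g_0\to g_1$ of $\C^I$ and isomorphisms $\theta_k\colon g_k\to f_k$ in $\Ho(\C^I)$ with
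\[h\varphi_I(\theta_1)\circ\gamma g=\alpha\circ h\varphi_I(\theta_0).\]
In particular $\gamma g$ is invertible, so $g$ is a weak equivalence by~\ref{pt diagrams}. Thus $\theta_1g\theta_0^{-1}$ is an isomorphism lifting $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1)$\Rightarrow$(3):\quad
Fix a $\kappa$-small category $I$ and mark only its identities. If $u\colon M\to M'$ is a Dwyer--Kan equivalence, so is $u\times\id_I$. Relative functors $M\to\C^I$ are the same as relative functors $M\times I\to\C$. Therefore the saturated marked simplicial set $\C^I$ also satisfies (1). For a countable category $K$, consider
\[\Ho(\C^{K\times I})=\Ho\big((\C^I)^K\big)\xrightarrow{\ a\ }h\big(L(\C^I)^K\big)\xrightarrow{\ p\ }h\big((L\C)^{K\times I}\big),\]
where $a$ is the comparison functor for $\C^I$ and $p$ is induced by $\varphi_I$. The composite is $h\varphi_{K\times I}$. By~\ref{prop isosurj}, applied to $\C^I$ and to $\C$, both $a$ and $pa$ are iso-surjective. Hence so is $p$, and $\varphi_I$ is an equivalence by~\ref{prop whitehead}.

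\smallskip\noindent
(3)$\Rightarrow$(2) is clear.

\smallskip\noindent
(2)$\Rightarrow$(1):\quad
As $u$ is a Dwyer--Kan equivalence, $\gamma F\cong Hu$ for some $H\colon J\to L\C$ that inverts weak equivalences. By surjectivity, $H\cong\gamma G$ for some $G\colon J\to\C$. This functor is relative since $\C$ is saturated. Now $\gamma Gu\cong\gamma F$, and injectivity gives $Gu\cong F$.
\end{proof}

\bigskip\noindent
{\bf Part II. Derivators.}
Here we verify condition (1) of Theorem B under the hypotheses of Theorem C. The extension $G$ will be a weighted homotopy colimit of $F$. The main point is that this colimit is unchanged when the weight is localized.

\section{Homotopy colimits over simplicial sets}
In this section and the next, $\D$ is any prederivator on $\kappa$-small categories satisfying (D1)--(D3). We fix a $\kappa$-small relative category $I$ and an object $F\in\D(I)$ whose underlying diagram $I\to\D([0])$ inverts weak equivalences. All categories and simplicial sets over $I$ to which we apply $\D$ are $\kappa$-small.

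\begin{point}\label{pt Feq}
For a category $K$ over $I$, let $\langle K\rangle\in\D([0])$ be the colimit of the restriction of $F$ to $K$. This is functorial in $K$. A functor over $I$ is an {\bf $F$-equivalence} if $\langle-\rangle$ inverts it. These functors satisfy ``2 out of 3'' and are closed under retracts. The following facts are standard (compare~\cite[Section 1]{Gr}).
\begin{enumerate}
\item[(a)] A functor $r\colon K\to K'$ over $I$ that has a left adjoint $l$ is an $F$-equivalence. Indeed, $r^*$ is left adjoint to $l^*$, and $l^*$ preserves constant diagrams. Passing to left adjoints gives $\colim_Kr^*\cong\colim_{K'}$.
\item[(b)] If $q\colon K\to B$ is an opfibration and $H\in\D(K)$, then $(q_!H)_b$ is the colimit of $H$ over the fiber $K_b$. This follows from (D3) and the argument for (a), because $K_b\to q\dn b$ has a left adjoint.
\item[(c)] Let $K\to K'$ be a functor over $I$ and over $B$, where $K$ and $K'$ are opfibrations over $B$. If every $K_b\to K'_b$ is an $F$-equivalence, so is $K\to K'$. Indeed, by (b) and (D1) it induces an isomorphism of the Kan extensions to $B$.
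\end{enumerate}
\end{point}

\begin{point}
For a simplicial set $X$ over $NI$, put $\nabla X=(\Delta\dn X)^{\op}$. It is a category over $I$ by means of the first vertex. It is also an opfibration over $\Delta^{\op}$ with discrete fibers $X_n$. A map of simplicial sets over $NI$ is an {\bf $F$-equivalence} if $\nabla$ takes it to one.
\end{point}

\begin{lemma}\label{lem terminal}
Let $a\colon K\to I$ be a functor, where $K$ has a terminal object $t$. The morphisms from first vertices to $t$ induce an isomorphism $\langle\nabla NK\rangle\to F_{a(t)}$.
\end{lemma}

\begin{proof}
Let $K_t\subset\nabla NK$ consist of the simplices with last vertex $t$ and the morphisms that preserve the last vertex. Appending $t$ to a simplex defines a functor $\nabla NK\to K_t$ over $I$. It is right adjoint to the inclusion, so it is an $F$-equivalence. The vertex $t$ is a terminal object of $K_t$, so $\langle K_t\rangle\cong F_{a(t)}$, again by~\ref{pt Feq}(a). The map in the statement is the composite of these two isomorphisms.
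\end{proof}

Call a diagram of simplicial sets {\bf tame} if it is a $\kappa$-small discrete family, a sequence of injections indexed by $\mathbb N$, or a span $X\gets A\to A'$ in which $A\to A'$ is injective.

\begin{lemma}\label{lem gluing}
An objectwise $F$-equivalence between tame diagrams over $NI$ induces an $F$-equivalence of colimits.
\end{lemma}

\begin{proof}
Let $b\mapsto X_b$ be a tame diagram with colimit $Y$, and let $T$ be the Grothendieck construction of $b\mapsto\nabla X_b$. By~\ref{pt Feq}(c), an objectwise $F$-equivalence induces an $F$-equivalence of these constructions. It remains to show that $T\to\nabla Y$ is an $F$-equivalence. Both categories are opfibrations over $\Delta^{\op}$. So it is enough to treat the maps of fibers $T_n\to Y_n$, where $T_n$ is the category of elements of $b\mapsto(X_b)_n$. The functor $T_n\to I$ factors through the set $Y_n$.

For a discrete family, $T_n=Y_n$. For a sequence, $T_n\to Y_n$ has a left adjoint, which sends a simplex to its first occurrence. For a span, let $T'\subset T_n$ be the full subcategory obtained by omitting from $A'_n$ the image of $A_n$. The inclusion has a right adjoint $T_n\to T'$, which sends each omitted element to its preimage in $A_n$. The inclusion of $Y_n=X_n\sqcup(A'_n\setminus A_n)$ in $T'$ is right adjoint to the projection $T'\to Y_n$. Both right adjoints are functors over $Y_n$, so they are $F$-equivalences by~\ref{pt Feq}(a). Hence so is $T_n\to Y_n$.
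\end{proof}

In particular, injective $F$-equivalences are closed under $\kappa$-small coproducts, push-outs, and countable composition.

\section{Local equivalences}

\begin{point}\label{pt local}
The contravariant model structure on simplicial sets over $NI$ presents presheaves of spaces on $I$ \cite[2.2.1.2]{HTT}. Its cofibrations are the injections and its fibrant objects are the right fibrations. The object $N(I\dn i)$ corresponds to the presheaf represented by $i$. Pulling back a right fibration along a functor corresponds to restricting the presheaf.

Take the left Bousfield localization at the maps $N(I\dn i)\to N(I\dn i')$ induced by weak equivalences $i\to i'$. We call its weak equivalences {\bf local equivalences} and its fibrant objects {\bf local}. The local objects are the right fibrations whose presheaves invert weak equivalences, that is, come from $LI$. The local replacement of $N(I\dn i)$ corresponds to the presheaf $\map_{LI}(-,i)$.
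\end{point}

\begin{point}\label{pt generators}
For $e\in\{0,1\}$, call a map $\Delta^1\times A\to NI$ {\bf $e$-admissible} if either $e=1$, or $e=0$ and the map is the projection to $\Delta^1$ followed by a weak equivalence of $I$. Let $\G$ be the $\kappa$-small set of all inclusions
\[(\{e\}\times\Delta^n)\cup(\Delta^1\times\partial\Delta^n)\subset\Delta^1\times\Delta^n\]
equipped with an $e$-admissible map $\Delta^1\times\Delta^n\to NI$.

These inclusions are local equivalences. For $e=1$ they are right anodyne. For $e=0$ and a weak equivalence $w\colon i\to i'$, the map $\{0\}\times A\to\Delta^1\times A$ corresponds to the product of $A$ with the map of representable presheaves induced by $w$. It is thus a local equivalence for every $A$, and ``2 out of 3'' applies.

An object $X$ with the right lifting property for $\G$ is local. Indeed, the maps with $e=1$ make it a right fibration~\cite[2.1.2.6]{HTT}. Moreover, the space of sections of $X$ over a weak equivalence $i\to i'$ maps by trivial fibrations to the fibers over both $i$ and $i'$.

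The small object argument, run for $\omega$ steps, factors any map functorially as a relative $\G$-cell complex followed by a map with the right lifting property for $\G$. Since $\kappa$ is regular and uncountable, it preserves $\kappa$-smallness.
\end{point}

\begin{prop}\label{prop local}
Every local equivalence between $\kappa$-small simplicial sets over $NI$ is an $F$-equivalence.
\end{prop}

\begin{lemma}\label{lem cells}
The maps in $\G$ are $F$-equivalences.
\end{lemma}

\begin{proof}
We show that $\{e\}\times A\to\Delta^1\times A$ is an $F$-equivalence for every finite $A$ and every $e$-admissible structure map. For $A=\Delta^n$, Lemma~\ref{lem terminal} identifies the induced map with the value of $F$ on the image of the edge $(e,n)\to(1,n)$. This image is an identity or a weak equivalence, so $F$ inverts it. The general case follows from~\ref{lem gluing}, by induction on the dimension of $A$ and the number of its top-dimensional cells.

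The inclusion of $\{e\}\times\Delta^n$ in the domain of a map in $\G$ is a push-out of the map just considered, for $A=\partial\Delta^n$. Now use ``2 out of 3''.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop local}]
By~\ref{lem gluing} and~\ref{lem cells}, the cell complexes produced in~\ref{pt generators} are $F$-equivalences. Let $f\colon X\to X'$ be a local equivalence, and assume first that it is injective. Choose such a cell complex $X'\to Y'$ where $Y'$ has the right lifting property for $\G$. Factor $X\to Y'$ as such a cell complex $X\to Y$ followed by a map $p\colon Y\to Y'$ with the right lifting property for $\G$.

Then $p$ is a right fibration and a local equivalence between local objects. It is therefore a weak equivalence on the fibers over each object of $I$. So its own fibers are contractible, and it is a trivial fibration~\cite[2.1.3.4]{HTT}. It follows that the injection $X\to Y'$ is a retract of $X\to Y$. Hence it is an $F$-equivalence, and so is $f$.

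In general, let $M=(\Delta^1\times X)\cup_{\{1\}\times X}X'$, regarded over $NI$ through the projection $M\to X'$. The inclusion $X'\to M$ is right anodyne. Thus both it and $\{0\}\times X\to M$ are injective local equivalences, and so $F$-equivalences. By ``2 out of 3'', the projection and then $f$ are $F$-equivalences.
\end{proof}

\section{Theorem C}

\begin{prop}\label{prop derivator}
Let $\D$ satisfy\/ {\rm(D1)--(D3)}, and let $u\colon I\to J$ be a Dwyer--Kan equivalence of $\kappa$-small relative categories. If $F\in\D(I)$ inverts weak equivalences, then $F\cong u^*G$ for some $G\in\D(J)$ that inverts weak equivalences.
\end{prop}

\begin{proof}
{\bf Step (1).} We construct the weights. Apply the small object argument of~\ref{pt generators} over $NJ$. It gives local equivalences $N(J\dn j)\to Y_j$, functorial in $j$, with $Y_j$ local and $\kappa$-small. Put
\[X_j=NI\times_{NJ}Y_j.\]
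This right fibration corresponds to the presheaf $\map_{LJ}(u-,j)$. Hence a weak equivalence $j\to j'$ induces a local equivalence $X_j\to X_{j'}$.

The composites $N(I\dn i)\to N(J\dn ui)\to Y_{ui}$ define maps $N(I\dn i)\to X_{ui}$ over $NI$, natural in $i$. After local replacement of the source, such a map sends $\id_i$ to $\id_{ui}$. By the Yoneda lemma it is the map
\[\map_{LI}(-,i)\to\map_{LJ}(u-,ui)\]
induced by $u$, which is an equivalence. By~\ref{prop local}, all the maps in this step that are local equivalences over $NI$ are $F$-equivalences.

\smallskip\noindent
{\bf Step (2).} Let $q\colon T\to J$ be the Grothendieck construction of $j\mapsto\nabla X_j$. The first vertex functors assemble to $a\colon T\to I$. Put $G=q_!a^*F$. By~\ref{pt Feq}(b), the underlying diagram of $G$ is $j\mapsto\langle\nabla X_j\rangle$. So $G$ inverts weak equivalences by Step (1).

\smallskip\noindent
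{\bf Step (3).} Let $q_0\colon T_0\to I$ be the Grothendieck construction of $i\mapsto\nabla N(I\dn i)$, and $a_0\colon T_0\to I$ its first vertex functor. Put $G_0=(q_0)_!a_0^*F$.

The maps $N(I\dn i)\to X_{ui}$ give a functor $T_0\to T$ that covers $u$ and commutes with $a_0$ and $a$. It induces a morphism $G_0\to u^*G$, whose value at $i$ is $\langle\nabla N(I\dn i)\rangle\to\langle\nabla X_{ui}\rangle$. This is invertible by Step (1).

The first vertex of a simplex of $N(I\dn i)$ is a morphism to $i$. These morphisms form a natural transformation $a_0\to q_0$, which induces a morphism $G_0\to F$. Its value at $i$ is the isomorphism of~\ref{lem terminal} for $K=I\dn i$. By (D1) we conclude that $F\cong G_0\cong u^*G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Enlarge the marking of $\C$ to all edges that become invertible in $\Ho(\C)$. This does not change $L\C$, up to equivalence. By (D1) it does not change $L(\C^I)$ either. So we may assume that $\C$ is saturated. An object of $\D(J)$ is a map $J\to\C$, and it is relative exactly when its underlying diagram in $\Ho(\C)$ inverts weak equivalences. Proposition~\ref{prop derivator} is then condition (1) of Theorem B. For the dual statement, replace $\C$ by $\C^{\op}$.
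\end{proof}

\begin{cor}\label{cor strong}
Let $\C$ satisfy\/ {\rm(D1)--(D3)}.
\begin{enumerate}
\item $\D$ is equivalent to the prederivator $I\mapsto h((L\C)^I)$. In particular, it takes $\kappa$-small coproducts to products, and the functors $\D(I\times[1])\to\D(I)^{[1]}$ are full and essentially surjective.
\item If $\kappa$ is inaccessible and the mapping spaces of $L\C$ have $\kappa$-small homotopy types, then $L\C$ has all $\kappa$-small colimits.
\end{enumerate}
\end{cor}

\begin{proof}
(1):\quad The first assertion is Theorem C. The others hold for the prederivator of any $\infty$-category~\cite{Ar}.

\smallskip\noindent
(2):\quad Use subscripts for constant diagrams. Let $F\colon I\to L\C$, with $I$ a $\kappa$-small category, and let $F\to c_I$ be the unit for $c=\colim_IF$. By~\ref{pt Feq}(b) and (D1), the left adjoint of $\D(K)\to\D(K\times I)$ takes $F_K$ to $c_K$. So for every object $t$, the map
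\[\map(c,t)\to\map(F,t_I)\]
induces a bijection on homotopy classes of maps from $NK$, for all $\kappa$-small $K$. Both spaces are equivalent to such nerves. By the Yoneda lemma the map is an equivalence, so $c$ is a colimit of $F$ in $L\C$. Thus $L\C$ has push-outs and $\kappa$-small coproducts.
\end{proof}

Conversely, the prederivator of a cocomplete $\infty$-category satisfies (D1)--(D3) \cite[4.1]{Le}. Thus, when $L\C$ is locally small, these axioms hold for all small shapes if and only if $L\C$ is cocomplete and every $\varphi_I$ is an equivalence.

\begin{example}\label{ex nofractions}
Let $\Lambda$ be the poset $0\gets2\to1$ and $k$ a field. Let $\C\subset\mathrm{Vect}_k\times\Lambda$ be the full subcategory obtained by removing the objects $(M,2)$ with $\dim M=1$. Declare a morphism a weak equivalence if its first component is invertible. Then $\C$ is saturated. Consider the endofunctors $E$, $E_2$ and $E_0$ that send $(M,s)$ to $(M\oplus k^2,s)$, $(M\oplus k^2,2)$ and $(M\oplus k^2,0)$. The natural weak equivalences $E\gets E_2\to E_0$ commute with the idempotents projecting onto $M$. So the corresponding retracts, which are $\id_\C$ and $(M,s)\mapsto(M,0)$, are isomorphic in $\Ho(\C^\C)$. It follows that $\Ho(\C^I)\simeq\mathrm{Vect}_k^I$ naturally in $I$, and (D1)--(D3) hold.

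The objects $(k,0)$ and $(k,1)$ are isomorphic in $\Ho(\C)$, but no zigzag of weak equivalences joins them. This cannot happen in a saturated cofibration or fibration category. There, every morphism of the homotopy category is represented by a zigzag with at most one arrow that is not a weak equivalence.
\end{example}

\bigskip\noindent
{\bf Part III. Categories with descent.}
We now apply Theorem B to a category in which every morphism is a weak equivalence. In this case its first condition reduces to descent. We then pass from small categories to categories with a core, and prove Theorems D and A.

\section{Descent}
Say that a category has {\bf $\kappa$-descent} if it satisfies~\ref{def descent} for $\kappa$-small $I$ and $J$.

\begin{prop}\label{prop descent}
For a small category $W$, of any cardinality, the following are equivalent.
\begin{enumerate}
\item $W$ has $\kappa$-descent.
\item For every weak equivalence $u\colon I\to J$ of $\kappa$-small categories, every $F\colon I\to W$ is homotopic to $Gu$ for some $G\colon J\to W$.
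\item $N\Fun(I,W)\to\map(NI,NW)$ is a weak equivalence for every $\kappa$-small $I$.
\end{enumerate}
\end{prop}

\begin{proof}
(3)$\Rightarrow$(2) follows by taking components, and (2)$\Rightarrow$(1) follows from Quillen's Theorem A.

\smallskip\noindent
(2)$\Rightarrow$(3):\quad
Mark all morphisms of $W$. Then $LW$ and $L(W^I)$ are Kan complexes weakly equivalent to $NW$ and $N\Fun(I,W)$, and $\varphi_I$ is the map in (3). Dwyer--Kan equivalences are weak equivalences on nerves, and homotopic functors are isomorphic in $\Ho(W^I)$. So (2) implies condition (1) of Theorem B.

\smallskip\noindent
(1)$\Rightarrow$(2):\quad
Choose a weak equivalence from $NJ$ to a $\kappa$-small Kan complex $Y$. Put
\[P=NI\times_YY^{\Delta^1}\times_YNJ,\]
and mark all its edges. Constant paths give a map $s\colon NI\to P$. Composing $\rho\colon R(s)\to P$ with the two projections gives functors $p\colon R(s)\to I$ and $q\colon R(s)\to J$ with $p|_I=\id$ and $q|_I=u$.

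For $j\in J$, put $P_j=P\times_{NJ}N(J\dn j)$, and let $s_j\colon N(u\dn j)\to P_j$ be the pull-back of $s$. A simplex of $P_j$ is a simplex of $P$ together with a morphism from the image of its last vertex to $j$. The same description applies to $N(u\dn j)$ and $NI$. Comparing the three pieces of the resolutions, we get
\[q\dn j\cong R(s_j).\]
By~\ref{prop resolution}, this category is weakly equivalent to $P_j$. Now $P_j$ is the pull-back of the Kan fibration $Y^{\Delta^1}\to Y\times Y$ to $NI\times N(J\dn j)$. It is therefore the homotopy pull-back of $NI\to Y\gets N(J\dn j)$. Since $NI\to Y$ is a weak equivalence, $P_j$ is contractible.

Thus descent applies to $q$, and $Fp$ is homotopic to $Gq$ for some $G\colon J\to W$. Restricting the zigzag to $I$ shows that $F$ is homotopic to $Gu$.
\end{proof}

The next consequence gives the formula of~\cite[Theorem B]{BC} in the setting of Theorems B and C. Example~\ref{ex nofractions} shows that its additional hypothesis is not automatic.

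\begin{cor}\label{cor moduli}
Let $\C$ be a saturated relative category satisfying the conditions of Theorem B. Assume that, for $\kappa$-small $I$, any two isomorphic objects of $\Ho(\C^I)$ are joined by a zigzag of weak equivalences. Then, for every object $X$ and every $\kappa$-small $I$,
\[N\Fun(I,X_{\we})\simeq\map(NI,B\mathrm{Aut}(X)),\]
where $\mathrm{Aut}(X)$ is the space of self-equivalences of $X$ in $L\C$.
\end{cor}

\begin{proof}
Let $W\subset\C$ be the subcategory of weak equivalences. Apply condition (1) of Theorem B with all morphisms of $I$ and $J$ marked. Together with the hypothesis, it gives~\ref{prop descent}(2) for $W$. So it suffices to show that $LW\to Z$ is an equivalence, where $Z$ is the maximal Kan complex in $L\C$.

In the proof of~\ref{lem relative} we may choose $\Theta$ to be a zigzag of weak equivalences. If $v$ lands in $Z$, then $g$ lands in $W$ by saturation, and $\theta$ is a zigzag in $\Fun(U,W)$. The proof of~\ref{prop isosurj} now shows that $\Ho(W^K)\to h(Z^K)$ is iso-surjective for countable $K$. By~\ref{prop descent}, its source is equivalent to $h((LW)^K)$. We conclude by~\ref{prop whitehead}.
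\end{proof}

From now on $\W$ may be a proper class, and $\kappa$ is allowed to vary.

\begin{lemma}\label{lem cores}
Let $\W$ have descent and a core $V$. For every uncountable regular $\kappa$, every small subcategory of $\W$ lies in a core $V'\supset V$ that has $\kappa$-descent.
\end{lemma}

\begin{proof}
Choose a set of representatives for the isomorphism classes of functors $u\colon I\to J$ of $\kappa$-small categories with contractible over categories. We define an increasing chain of cores $V_\alpha$ for $\alpha\leq\kappa$. Let $V_0$ contain $V$ and the given subcategory. Given $V_\alpha$, choose for each representative $u$ and each $F\colon I\to V_\alpha$ a functor $G\colon J\to\W$ and a zigzag from $F$ to $Gu$. Let $V_{\alpha+1}$ be a core containing $V_\alpha$ and all the objects and morphisms that occur in these choices. At limit ordinals take unions. These are cores by~\ref{pt size}, since weak equivalences are closed under filtered colimits.

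As $\kappa$ is regular, every functor from a $\kappa$-small category to $V_\kappa$ factors through some $V_\alpha$ with $\alpha<\kappa$. So $V'=V_\kappa$ has $\kappa$-descent.
\end{proof}

\section{Obstructions to descent}

\begin{proof}[Proof of Theorem D]
Let $\Gamma$ be a group. Every group embeds in a simple group, so we can choose a simple group $S$ containing $\Gamma\times\mathbb Z$. Suppose that $S$ does not embed in the automorphism group of any object in the component of $w$. Take $\kappa>|S|$ and a core $V'\supset V$ with $\kappa$-descent. Let $W$ be the component of $w$ in $V'$. Every functor from the one-object category $S$ to $W$ is constant.

Define a category $I$ with objects $0$ and $1$ as follows. The endomorphisms of $0$ are $S$, the morphisms $0\to1$ form the right $S$-set $\mathbb Z\backslash S$, and the only other morphism is $\id_1$. Since $S$ acts transitively on $\mathbb Z\backslash S$, every functor $I\to W$ factors through $[1]$. Thus
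\[\Fun(S,W)=W\qquad\text{and}\qquad\Fun(I,W)=\Fun([1],W).\]
Let $Y$ be a Kan replacement of $NW$, pointed at $w$. As $S$ and $I$ are connected, Proposition~\ref{prop descent} shows that the inclusions of constant maps $Y\to\map(NS,Y)$ and $Y\to\map(NI,Y)$ are weak equivalences. So the pointed mapping spaces $\map_*(NS,Y)$ and $\map_*(NI,Y)$ are contractible.

The nerve of $I$ is obtained from $NS$ by attaching the cone on the nerve of the over category $S\dn1$. This over category is a connected groupoid with vertex group $\mathbb Z$, so its nerve is a homotopy circle. We obtain a cofibration sequence $NS\to NI\to S^2$. Hence $\Omega^2Y$ is contractible and $\pi_n(NV,w)=0$ for all $n\geq2$. This proves the first assertion.

Now let $\W$ be small and have descent. Taking $\Gamma$ of larger cardinality than $\W$ shows that $N\W$ is aspherical. So the localization $u\colon\W\to\Pi$ onto the fundamental groupoid is a weak equivalence. By~\ref{prop descent}(2), for $\kappa$ large, there is $r\colon\Pi\to\W$ with $ru$ homotopic to $\id_\W$. Then $uru$ and $u$ are homotopic functors to a groupoid, so they are isomorphic. As $u$ is a localization, $ur\cong\id_\Pi$.

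Conversely, groupoids have descent, because a weak equivalence induces an equivalence of fundamental groupoids. Descent is clearly preserved by homotopy equivalences.
\end{proof}

\begin{example}
In Definition~\ref{def descent} it is not enough to consider $J=[0]$. Let $\W$ be the additive monoid $\mathbb N$, and let $I$ be contractible. A functor $F\colon I\to\mathbb N$ is a cocycle. So there is an integer-valued function $f$ on the objects with $F(i\to j)=f(j)-f(i)$. The function $f_+=\max(f,0)$ defines a functor $F_+\colon I\to\mathbb N$ in the same way. The non-negative functions $f_+-f$ and $f_+$ are natural transformations $F\to F_+\gets0$. Thus every $F$ is homotopic to a constant functor. However, $\Fun(\mathbb Z,\mathbb N)$ has only one object, while $[N\mathbb Z,N\mathbb N]=[S^1,S^1]$ is infinite. By~\ref{prop descent}, $\mathbb N$ does not have descent.
\end{example}

\section{Theorem A}

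\begin{proof}[Proof of Theorem A]
(1)$\Rightarrow$(3):\quad
Choose $\kappa$ so that $I$ is $\kappa$-small. By~\ref{lem cores} there is a core $V'\supset V$ with $\kappa$-descent. By~\ref{prop descent}, the comparison map $N\Fun(I,V')\to\map(NI,NV)$ is a weak equivalence. It remains to see that $\Fun(I,V')$ is a core of $\Fun(I,\W)$.

A small subcategory containing it lies in $\Fun(I,V'')$ for some core $V''\supset V'$ with $\kappa$-descent, again by~\ref{lem cores}. The inclusion $\Fun(I,V')\subset\Fun(I,V'')$ commutes with the comparison maps, and both of these are weak equivalences. So the inclusion is a weak equivalence, as required.

\smallskip\noindent
(3)$\Rightarrow$(2):\quad A category and its core have the same components.

\smallskip\noindent
(2)$\Rightarrow$(1):\quad
A functor $u\colon I\to J$ with contractible over categories is a weak equivalence. So it induces a bijection $[NJ,NV]\to[NI,NV]$. Therefore $\pi_0\Fun(J,\W)\to\pi_0\Fun(I,\W)$ is surjective, which is descent.
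\end{proof}

We finish by letting the base vary.

\begin{Def}
Let $X$ be a simplicial set and $\W$ a category. An object of $\Fib(X,\W)$ is a pair $(B,F)$, where $B$ is weakly equivalent to $X$ and $F\colon\Delta\dn B\to\W$ is a functor. A morphism $(B,F)\to(B',F')$ consists of a weak equivalence $\psi\colon B\to B'$ and a natural transformation $F\to F'\psi_*$.
\end{Def}

\begin{cor}\label{cor fib}
Let $\W$ be a non-empty category with descent and with a core $V$. Then $\Fib(X,\W)$ has a core whose nerve is weakly equivalent to
\[\hocolim_{B\in\Xi^{\op}}\map(B,NV),\]
where $\Xi$ is a core of $X_{\we}$. It maps to $B\we(X,X)$ with a section and with homotopy fiber $\map(X,NV)$.
\end{cor}

\begin{proof}
By~\cite[14.1]{BC}, $X_{\we}$ has a core $\Xi$, and $N\Xi\simeq B\we(X,X)$. Choose $\kappa$ so that all spaces in $\Xi$ are $\kappa$-small, and choose a core $V'\supset V$ with $\kappa$-descent. Let $\Phi(\Xi,V')\subset\Fib(X,\W)$ be the contravariant Grothendieck construction of $B\mapsto\Fun(\Delta\dn B,V')$ over $\Xi$. By~\ref{prop descent} and~\ref{pt simplex}, the nerve of this functor is naturally weakly equivalent to $B\mapsto\map(B,NV)$.

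The latter functor takes all morphisms of $\Xi$ to weak equivalences. The theorems of Thomason and Puppe~\cite[4.1]{BC} then identify $N\Phi(\Xi,V')$ with the stated homotopy colimit, and its homotopy fiber over $N\Xi$ with $\map(X,NV)$. Constant functors at a fixed object of $V$ give a section.

By~\ref{lem cores}, every small subcategory containing $\Phi(\Xi,V')$ lies in a category of the same form, for larger choices of $\Xi$, $\kappa$ and $V'$. The inclusion between two such categories is a weak equivalence on bases and on homotopy fibers. So it is a weak equivalence, and $\Phi(\Xi,V')$ is a core.
\end{proof}

When $\W$ is the component of a space in the category of weak equivalences of simplicial sets, this is the description of the moduli of fibrations in~\cite[Theorem A]{BC}, with each fibration encoded by its diagram of fibers as in~\cite[Section 18]{BC}.

\end{document}
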